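\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\a{{\bf a}}
\def\z{{\bf z}}
\def\zbar{\overline{\bf z}}
\def\pbar{\overline{p}}
\def\ubar{\overline{u}}
\def\D{{\mathcal D}}
\def\A{{\mathcal A}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}

\begin{document}

\title[A short proof of well--posedness for a flux--limited equation]
{A short proof of well--posedness for a flux--limited equation\\
arising in the transport of morphogens}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Andreu, Calvo, Maz\'on and Soler on
existence and uniqueness of bounded entropy solutions of the one--dimensional
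relativistic heat equation with mixed boundary conditions. Relaxing the Dirichlet
condition to a Robin condition yields smooth positive solutions of the unmodified
equation. A relative entropy computation shows that they converge together with
their fluxes, and that every bounded entropy solution is their limit.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t=(\a(u,u_x))_x & \hbox{in } Q_T=\,]0,T[\times]0,L[,\\[4pt]
-\a(u,u_x)(t,0)=\beta>0 \ \hbox{ and } \ u(t,L)=0 & \hbox{for } t\in\,]0,T[,\\[4pt]
u(0,x)=u_0(x) & \hbox{for } x\in\,]0,L[,
\end{array}
\right.
\end{equation}
where, for given constants $\nu,c>0$,
$$
\a(s,\xi)=\nu\,\frac{|s|\,\xi}{\sqrt{s^2+\frac{\nu^2}{c^2}\xi^2}},\qquad \a(0,0)=0 .
$$
The equation is the relativistic heat equation of Rosenau \cite{Rosenau} and
Brenier \cite{Brenier}. Andreu, Calvo, Maz\'on and Soler \cite{ACMS} studied
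\eqref{P} as a model for the spreading of a morphogen along the neural tube; see
also \cite{CMSV} and the survey \cite{Survey}. Solutions may have jumps, and the
Dirichlet condition holds only in the weak form $\a(u,u_x)=-cu$ at $x=L$. The
appropriate notion is that of entropy solution, which we recall in
Definition~\ref{def}. We give a new proof of the main theorem of \cite{ACMS},
including the comparison principle.

\begin{theorem}\label{main}
Let $0\le u_0\in L^\infty(]0,L[)$ and $T>0$. Then \eqref{P} has exactly one bounded
entropy solution $u$ in $Q_T$ with $u(0)=u_0$. If $\ubar$ is the solution with datum
$0\le\ubar_0\in L^\infty(]0,L[)$, then
\begin{equation}\label{contraction}
\|(u(t)-\ubar(t))^+\|_1\le\|(u_0-\ubar_0)^+\|_1\qquad\hbox{for all } t\in[0,T].
\end{equation}
\end{theorem}

The proof in \cite{ACMS} follows the theory built in \cite{ACMe,ACMp,ACMM}. It solves
an elliptic problem in the entropy sense, applies Crandall--Liggett's theorem, and
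identifies the flux by Minty--Browder's method and a regularization in time.
Uniqueness is proved by doubling variables, once for the elliptic and once for the
parabolic problem. Giacomelli, Moll and Petitta \cite{GMP} later streamlined the
doubling argument for the Cauchy problem.

We avoid these steps by using that $\a$ is homogeneous of degree one, which has two
consequences. First, $u_x/u$ obeys a maximum principle. So if the condition at $x=L$ is
replaced by $u_x=-nu$, the equation itself has smooth positive solutions $u_n$ for
suitable data. Second, for convex $\Phi$, the relative entropy $v\Phi(u/v)$ of two
solutions satisfies a balance law with no error term. With $\Phi(r)=r\log r-r+1$, one
estimate gives the convergence of $u_n$, a $BV$ bound and the almost everywhere
convergence of the fluxes. The balance law survives as an inequality when $u$ is an
entropy solution and $v=u_n$, and this gives uniqueness. We use no result from the
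theory of flux--limited equations, only basic facts on $BV$ functions and two textbook
theorems stated in Section~\ref{sec:approx}.

Several of these ideas have earlier sources. The propagation of a bound on
$\nabla\log u$ for the Cauchy problem is due to Caselles \cite{Caselles}. Carrillo,
Caselles and Moll \cite{CCM} approximated a saturated boundary flux by a slightly
smaller one, working in mass variables and with added viscosity. The functionals
$v\Phi(u/v)$ are the general relative entropies known for linear equations \cite{MMP},
and comparing a weak solution with a smooth one in this way goes back to Dafermos
\cite{Dafermos} and DiPerna \cite{DiPerna}. The integration over levels in
Proposition~\ref{weakstrong} is the device behind kinetic formulations \cite{LPT,CP}.
The construction of $u_t$ as a weak$^*$ cluster point is taken from \cite{ACMS}.

Section~\ref{sec:prel} fixes the notation and contains the relative entropy identity.
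We construct $u_n$ in Section~\ref{sec:approx} and prove its convergence in
Section~\ref{sec:conv}. Section~\ref{sec:main} contains the definition of entropy
solution and the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prel}

The change of variables $(t,x)\mapsto(c^2t/\nu,\,cx/\nu)$ preserves the notion of entropy
solution and reduces \eqref{P} to the case $\nu=c=1$, with $\beta/c$ in place of $\beta$.
From now on $\nu=c=1$, and $I=\,]0,L[$.

\subsection{BV functions and integration by parts}

We use the following facts from \cite{AFP}. For $w\in BV(I)$ we write
$Dw=w'\,dx+D^sw$, with $D^sw$ singular. The density $w'$ vanishes a.e.\ on each level
set of $w$. If $\Psi$ is Lipschitz and piecewise $C^1$, then $\Psi(w)\in BV(I)$ and
$\Psi(w)'=\Psi'(w)w'$ a.e. For $\z\in W^{1,1}(I)$,
\begin{equation}\label{ibp}
\int_I \z\,Dw+\int_I \z' w\,dx=\z(L)w(L_-)-\z(0)w(0_+).
\end{equation}
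If $\R^d$--valued measures $\mu_m$ converge to a measure $\mu$ in $\D'(I)$, then
\begin{equation}\label{lsc}
\int_I\eta\,|\mu|\le\liminf_{m\to\infty}\int_I\eta\,|\mu_m|\qquad\hbox{for } 0\le\eta\in\D(I).
\end{equation}

The space $L^1_w(0,T;BV(I))$ consists of the maps $w:\,]0,T[\,\to BV(I)$ that are
measurable when tested against the predual of $BV(I)$ and have integrable norm. (This
is how the weak measurability in \cite{ACMS} has to be read, since a travelling step
function is not measurable against all of $BV(I)^*$.) The space $L^1_{loc,w}$ is defined
in the same way, with locally integrable norm.

\subsection{Properties of the flux}

Put
$$
B(p)=\sqrt{1+p^2},\qquad b(p)=B'(p)=\frac{p}{B(p)},\qquad N(p)=\frac{(1,p)}{B(p)}\in\R^2 .
$$
Then $\a(s,\xi)=s\,b(\xi/s)$ for $s>0$, and $|\a(s,\xi)|\le |s|$. The function
\begin{equation}\label{e}
e(p):=|p|-p\,b(p)\quad\hbox{is continuous, with } 0\le e\le1,\quad e(0)=0 .
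\end{equation}
By convexity $b(p)(p-\pbar)\ge B(p)-B(\pbar)$. Since
$B(\pbar)+b(\pbar)(p-\pbar)=N(\pbar)\cdot(1,p)$, it follows that
\begin{equation}\label{mono}
(p-\pbar)\big(b(p)-b(\pbar)\big)\ge B(p)-N(\pbar)\cdot(1,p)
=\tfrac12B(p)\,|N(p)-N(\pbar)|^2 .
\end{equation}

Given $u\ge0$ and $v>0$ with fluxes $\z=\a(u,u_x)$ and $\zbar=\a(v,v_x)$, and a smooth
convex function $\Phi$, we write
$$
r=\frac uv,\qquad G(r)=r\Phi'(r)-\Phi(r),\qquad W=\Phi'(r)\,\z-G(r)\,\zbar .
$$

\begin{lemma}\label{identity}
Let $u,v$ be smooth and positive, with $u_t=\z_x$ and $v_t=\zbar_x$. Put $p=u_x/u$ and
$\pbar=v_x/v$. Then
$$
\partial_t\big[v\Phi(r)\big]=W_x-r\Phi''(r)\,u\,(p-\pbar)\big(b(p)-b(\pbar)\big).
$$
\end{lemma}

\begin{proof}
Since $G'=r\Phi''$, the left side equals
$\Phi'(r)\z_x-G(r)\zbar_x=W_x-\Phi''(r)\,r_x\,(\z-r\zbar)$. Now use $r_x=r(p-\pbar)$ and
$\z-r\zbar=u\,(b(p)-b(\pbar))$.
\end{proof}

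The boundary terms will be handled by two algebraic remarks. Suppose that
$\Phi\ge0=\Phi(1)$. If $\z=\zbar=-\beta$, then by convexity
\begin{equation}\label{W0}
W=-\beta\big(\Phi(r)+(1-r)\Phi'(r)\big)\ge-\beta\,\Phi(1)=0 .
\end{equation}
If $\z=-\theta u$ and $\zbar=-\overline\theta v$ with $\theta\ge0$, then
\begin{equation}\label{WL}
W=-\theta v\Phi(r)+(\overline\theta-\theta)\,vG(r)\le(\overline\theta-\theta)\,vG(r).
\end{equation}

\subsection{Truncations and the associated measures}

For $0<k<l$ let $T_{k,l}(s)=\max(k,\min(l,s))$, and let
$\mathcal T^+=\{T_{k,l}-d:\ 0<k<l,\ d\le k\}$. We write $J_q(s)=\int_0^sq$.

Let $u\ge0$ be bounded, with $T_{k,l}(u)\in BV(I)$ for all $0<k<l$. Then $u'$ is defined
a.e.\ on $[u>0]$ by $u'=T_{k,l}(u)'$ on $[k<u<l]$, and $\a(u,u')=0$ on $[u=0]$. Being a
uniform limit of its truncations, $u$ has essential limits $u(0_+)$ and $u(L_-)$. For
$R,S\in\mathcal T^+$, the measure $h_S(u,DR(u))$ of \cite[Section 2.3]{ACMS} is
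\begin{equation}\label{h}
\begin{gathered}
h_S(u,DR(u))=\sigma(u)\,\a(u,u')\,u'\,dx+|D^s\Psi_\sigma(u)|,\\
\hbox{where}\quad \sigma=SR',\qquad \Psi_\sigma(s)=\int_0^s\tau\,\sigma(\tau)\,d\tau .
\end{gathered}
\end{equation}

\section{The approximate problem}\label{sec:approx}

Fix $0\le u_0\in L^\infty(I)$ and $T>0$. For $n\ge1$ put
$$
\theta_n=b(n),\qquad \omega_n(x)=\frac{\beta}{\theta_n}\,e^{-nx},\qquad
M=e^{T+L}\big(\|u_0\|_\infty+\sqrt2\,\beta\big).
$$
Note that $\theta_n\ge\theta_1=1/\sqrt2$ and $0<1-\theta_n\le1/n$. Choose
$\varphi_n\in\D(I)$ with $0\le\varphi_n\le\|u_0\|_\infty$ and
$\int_I(\varphi_n-u_0)^2/\omega_n\,dx\le1/n$, and set $u_{0,n}=\varphi_n+\omega_n$. Then
\begin{equation}\label{data}
\int_I\frac{(u_0-u_{0,n})^2}{u_{0,n}}\,dx\le\frac2n+2\int_I\omega_n\,dx\le\frac Cn .
\end{equation}
Here and below $C$ denotes constants independent of $n$. As $u_{0,n}\le M$, we have
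$u_{0,n}\to u_0$ in $L^2(I)$.

\begin{theorem}\label{approx}
There is $u_n\in C^\infty(Q_T)$ with $u_n,\partial_xu_n\in C(\overline{Q_T})$,
$\partial_tu_n\in L^\infty(0,T;L^2(I))$ and $\omega_n\le u_n\le M$, such that
$\z_n=\a(u_n,\partial_xu_n)$ satisfies
\begin{equation}\label{Pn}
\partial_tu_n=\partial_x\z_n,\quad \z_n(t,0)=-\beta,\quad
\z_n(t,L)=-\theta_nu_n(t,L),\quad u_n(0)=u_{0,n}.
\end{equation}
\end{theorem}

We use two classical results.
\begin{itemize}
\item[(A)] Let $A$ be an operator in a Hilbert space $H$ such that $A+\kappa\,{\rm Id}$
is maximal monotone for some $\kappa\ge0$, and let $\ell_0\in D(A)$. Then there is a
Lipschitz map $\ell:[0,T]\to H$ with $\ell(0)=\ell_0$ and $\ell'+A\ell=0$ a.e.\
(\cite[Theorem 3.17]{Brezis}, \cite[Theorem IV.4.1]{Showalter}).
\item[(B)] Let $\ell,\ell_t,\ell_x,\ell_{xx}\in L^2(Q_T)$ and
$\ell_t-\alpha_1\ell_{xx}=\alpha_2$, with $\inf\alpha_1>0$. If $\alpha_1,\alpha_2$ are
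locally in the parabolic H\"older class of non--integer order $s>0$, then $\ell$ is
locally in the class of order $s+2$ (\cite[Chapters III and IV]{LSU}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $f(p)=p\,b(p)$, so that $|f'|\le2$. For $\ell=\log u_n$, problem \eqref{Pn} reads
$$
\ell_t=(b(\ell_x))_x+f(\ell_x),\qquad b(\ell_x)=-\beta e^{-\ell}\ \hbox{ at } x=0,\qquad
b(\ell_x)=-\theta_n\ \hbox{ at } x=L,
$$
with datum $\ell_0=\log u_{0,n}$. Let $K=\|\ell_0'\|_\infty\ge n$. We first replace $b$ by
a smooth function $\tilde b$ that equals $b$ on $[-K,K]$ and satisfies
$\lambda\le\tilde b'\le1$ for some $\lambda>0$. We also replace $\beta e^{-s}$ by the
non--increasing Lipschitz function $\gamma(s)=\min(\beta e^{-s},\theta_n)$.

\smallskip\noindent{\it Step 1. The modified problem.}
Define the Lipschitz map $\A:H^1(I)\to H^1(I)^*$ by
$$
\langle\A\ell,\psi\rangle=\int_I\big(\tilde b(\ell')\psi'-f(\ell')\psi\big)\,dx
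-\gamma(\ell(0))\,\psi(0)+\theta_n\psi(L).
$$
Let $\kappa=1+2/\lambda$. For $\psi=\ell_1-\ell_2$ or $\psi=(\ell_1-\ell_2)^+$,
\begin{equation}\label{coercive}
\langle\A\ell_1-\A\ell_2,\psi\rangle\ge\lambda\|\psi'\|_2^2-2\|\psi'\|_2\|\psi\|_2
\ge\tfrac\lambda2\|\psi'\|_2^2+(1-\kappa)\|\psi\|_2^2 .
\end{equation}
So $\A+\kappa\,{\rm Id}$ is Lipschitz and strongly monotone, hence bijective with
Lipschitz inverse, and the same is true with $\kappa+1$. Its part in $L^2(I)$ is
therefore maximal monotone. The domain of that part consists of the functions in
$H^2(I)$ that satisfy the modified boundary conditions. It contains $\ell_0$, because
$u_{0,n}=\omega_n$ near both endpoints.

By (A) we get a solution $\ell$ that is Lipschitz in time with values in $L^2(I)$. It is
bounded in $H^1(I)$ by \eqref{coercive}, and then in $H^2(I)$ by the equation
$\ell_t-\tilde b'(\ell_x)\ell_{xx}=f(\ell_x)$. By interpolation, $\ell$ and $\ell_x$ are
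H\"older continuous on $\overline{Q_T}$. Repeated use of (B) gives $\ell\in C^\infty(Q_T)$.

\smallskip\noindent{\it Step 2. Barriers.}
Let $\ell_-=\log\omega_n$ and $\ell_+=\log M+t-T-x$. Then $\ell_-\le\ell\le\ell_+$ at $t=0$,
and $\gamma(\ell_+(t,0))\le\theta_1$. For $0\le\psi\in H^1(I)$,
\begin{align*}
\langle\partial_t\ell_-+\A\ell_-,\psi\rangle&=-n\theta_n\int_I\psi\,dx\le0,\\
\langle\partial_t\ell_++\A\ell_+,\psi\rangle&=(1-\theta_1)\int_I\psi\,dx
+\big(\theta_1-\gamma(\ell_+(t,0))\big)\psi(0)+(\theta_n-\theta_1)\psi(L)\ge0 .
\end{align*}
For $\psi=(\ell_--\ell)^+$ and for $\psi=(\ell-\ell_+)^+$, \eqref{coercive} now gives
$\frac{d}{dt}\|\psi\|_2^2\le2\kappa\|\psi\|_2^2$, so $\psi=0$. Thus
$\omega_n\le e^\ell\le M$. In particular $\gamma(\ell(t,0))=\beta e^{-\ell(t,0)}$.

\smallskip\noindent{\it Step 3. Gradient bound.}
Let $p=\ell_x$. At both endpoints $|\tilde b(p)|\le\theta_n$, that is, $|p|\le n$. In $Q_T$,
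$$
p_t=\tilde b'(p)\,p_{xx}+\big(\tilde b''(p)p_x+f'(p)\big)p_x .
$$
By the maximum principle $|p|\le K$, so $\tilde b(p)=b(p)$. Hence $u_n=e^\ell$ solves
\eqref{Pn}.
\end{proof}

\section{Convergence of the approximate solutions}\label{sec:conv}

We write $p_n=\partial_xu_n/u_n$, $N_n=N(p_n)$ and $V_n=(u_n,\partial_xu_n)=u_n(1,p_n)$.

\begin{lemma}\label{cauchy}
There are numbers $\eps_{m,n}$ with $\limsup_{m\to\infty}\eps_{m,n}\le C/n$ such that, for
all $t\in[0,T]$,
\begin{equation}\label{key}
\frac1{2M}\|u_m(t)-u_n(t)\|_2^2+\int_0^t\!\!\int_I\big(|V_m|-N_n\cdot V_m\big)\le\eps_{m,n}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{identity} to $u=u_m$ and $v=u_n$, with $\Phi(r)=r\log r-r+1$. Then
$r\Phi''=1$ and $vG(r)=u-v$. By \eqref{mono}, \eqref{W0} and \eqref{WL},
$$
\frac d{dt}\int_Iu_n\Phi(u_m/u_n)\,dx+\int_I\big(|V_m|-N_n\cdot V_m\big)\,dx
\le M|\theta_m-\theta_n| .
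$$
For $0<u,v\le M$ we have $(u-v)^2/(2M)\le v\Phi(u/v)\le(u-v)^2/v$, by Taylor's formula
and by $\log r\le r-1$. So \eqref{key} holds with
$$
\eps_{m,n}=\int_I\frac{(u_{0,m}-u_{0,n})^2}{u_{0,n}}\,dx+MT\,|\theta_m-\theta_n|,
$$
and the bound on the upper limit follows from \eqref{data}.
\end{proof}

\begin{proposition}\label{limit}
The sequence $u_n$ converges in $C([0,T];L^2(I))$ to a function $u$ with $0\le u\le M$ and
$u(0)=u_0$. Moreover:
\begin{itemize}
\item[(a)] $u\in L^1_w(0,T;BV(I))$;
\item[(b)] along a subsequence, $u_n\to u$ and $\z_n\to\a(u,u_x)$ a.e.\ in $Q_T$, and
$p_n\to u_x/u$ a.e.\ in $[u>0]$;
\item[(c)] $u_n(\cdot,L)\to u(\cdot,L_-)$ in $L^2(]0,T[)$.
\end{itemize}
Here $u_x(t,\cdot)$ is the density of the absolutely continuous part of $D_xu(t)$.
\end{proposition}

\begin{proof}
Both terms on the left of \eqref{key} are non--negative, and the first shows that $u_n$ is
a Cauchy sequence.

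\smallskip\noindent{\it Step 1. The $BV$ bound.}
Since $p_1$ is bounded, $\rho:=\max|b(p_1)|<1$, and
$$
|V_m|-N_1\cdot V_m\ge(1-\rho)|\partial_xu_m|-M .
$$
So \eqref{key} with $n=1$ bounds $\partial_xu_m$ in $L^1(Q_T)$. By lower semi--continuity
and Fatou's lemma, $u(t)\in BV(I)$ for a.e.\ $t$, with integrable norm. Measurability
follows from $u\in C([0,T];L^1(I))$. This proves (a).

\smallskip\noindent{\it Step 2. Convergence of the fluxes.}
Fix $n$, and a time $t\in\,]0,T[$ with $u(t)\in BV(I)$. Then $V_m(t)$ converges in $\D'(I)$
to $\mu=(u(t)\,dx,D_xu(t))$, and $N_n(t)$ is smooth in $I$. For $\eta\in\D(I)$ with
$0\le\eta\le1$, \eqref{lsc} gives
$$
\int_I\eta\,\big(|\mu|-N_n\cdot\mu\big)\le\liminf_{m\to\infty}\int_I\big(|V_m|-N_n\cdot V_m\big)\,dx .
$$
The measure $|\mu|-N_n\cdot\mu$ is non--negative, so it dominates its absolutely
continuous part. By the equality in \eqref{mono}, the density of that part is at least
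$\frac12u\,|N(u_x/u)-N_n|^2$ on $[u>0]$. Let $\eta\uparrow1$ and integrate in $t$. Fatou's
lemma and \eqref{key} give
$$
\int_{[u>0]}u\,|N(u_x/u)-N(p_n)|^2\,dx\,dt\le\frac Cn .
$$
Along a subsequence, therefore, $u_n\to u$ a.e., and $N(p_n)\to N(u_x/u)$ a.e.\ in $[u>0]$.
As $N$ is a homeomorphism onto its image, $p_n\to u_x/u$ and $\z_n=u_nb(p_n)\to\a(u,u_x)$
a.e.\ in $[u>0]$. On $[u=0]$ we have $|\z_n|\le u_n\to0$ a.e. This proves (b).

\smallskip\noindent{\it Step 3. Convergence of the traces.}
Let $g\in C^1([0,T])$ with $0\le g\le M$, and put
$Y_n=(u_n-g)\big(\z_n+\frac12(u_n+g)\big)$. By \eqref{e},
$\z_n\partial_xu_n\ge-u_n\partial_xu_n-u_n^2$. Hence
$$
\tfrac12\partial_t(u_n-g)^2=\partial_x\big[(u_n-g)\z_n\big]-\z_n\partial_xu_n-g'(u_n-g)
\le\partial_xY_n+C_g ,
$$
where $C_g$ denotes constants that may depend on $g$ but not on $n$. We have
$|Y_n|\le2M|u_n-g|$. At $x=L$, with $y_n=u_n(\cdot,L)$,
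$$
-Y_n=\tfrac12(y_n-g)^2-(1-\theta_n)\,y_n(y_n-g)\ge\tfrac12(y_n-g)^2-M^2/n .
$$
Integrate the differential inequality over $]0,T[\times]x,L[$, and average over
$x\in\,]L-\delta,L[$. This gives
$$
\frac12\|y_n-g\|_2^2\le\frac{2M}\delta\int_0^T\!\!\int_{L-\delta}^L|u_n-g|\,dx\,dt
+C_g\delta+\frac{M^2T}n .
$$
Letting $n\to\infty$ and then $\delta\to0$, we get
$\limsup_n\|y_n-g\|_2^2\le4M\|u(\cdot,L_-)-g\|_1$. Since $g$ can be taken arbitrarily close
to $u(\cdot,L_-)$ in $L^2(]0,T[)$, (c) follows.
\end{proof}

\section{Existence and uniqueness of entropy solutions}\label{sec:main}

The following is \cite[Definition 5.1]{ACMS} for bounded functions and $\nu=c=1$. (In
general, the singular part in \eqref{h} and the last term in \eqref{green} carry a
factor $c$.)

\begin{definition}\label{def}
Let $0\le u\in L^\infty(Q_T)\cap C([0,T];L^1(I))$ satisfy
$T_{k,l}(u)\in L^1_{loc,w}(0,T;BV(I))$ for all $0<k<l$, and put $\z=\a(u,u_x)$. We call $u$
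a {\it bounded entropy solution} of \eqref{P} if the following conditions hold.
\begin{itemize}
\item[(i)] The distribution $u_t$ is given by an element $\xi\in[L^1(0,T;BV(I))]^*$, and
$$
\langle\xi,\psi\rangle=-\int_{Q_T}u\,\Theta
$$
whenever $\psi\in L^1(0,T;BV(I))$ has compact support in time and
$\psi(t)=\int_0^t\Theta(s)\,ds$ with $\Theta\in L^1_w(0,T;BV(I))\cap L^\infty(Q_T)$.
\item[(ii)] $u_t=D_x\z$ in $\D'(Q_T)$. For each $w\in L^1(0,T;BV(I))$, the distribution
$$
\langle\z D_xw,\varphi\rangle:=-\langle\xi,\varphi w\rangle-\int_{Q_T}\z\,w\,\varphi_x,
\qquad\varphi\in\D(Q_T),
$$
is a Radon measure in $Q_T$, and
\begin{equation}\label{green}
\int_{Q_T}\z D_xw+\langle\xi,w\rangle=\beta\int_0^Tw(t,0_+)\,dt-\int_0^Tu(t,L_-)\,w(t,L_-)\,dt .
\end{equation}
\item[(iii)] For all $R,S\in\mathcal T^+$ and $0\le\eta\in\D(Q_T)$,
$$
\int_0^T\!\!\int_I\eta\,\big[h_S(u,DR(u))+h_R(u,DS(u))\big]\,dt
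\le\int_{Q_T}\big(J_{RS}(u)\,\eta_t-\z\,R(u)S(u)\,\eta_x\big).
$$
\end{itemize}
\end{definition}

We first put the boundary conditions in a convenient form.

\begin{lemma}\label{traces}
Let $u$ be a bounded entropy solution. As $\delta\to0$,
$$
\frac1\delta\int_0^\delta\z(\cdot,x)\,dx\rightharpoonup-\beta,\qquad
\frac1\delta\int_{L-\delta}^L\z(\cdot,x)\,dx\rightharpoonup-u(\cdot,L_-)
\qquad\hbox{weakly$^*$ in } L^\infty(]0,T[).
$$
\end{lemma}

\begin{proof}
Take $w=\chi(t)\zeta(x)$ with $\chi\in\D(]0,T[)$ and $\zeta\in C^\infty([0,L])$. Since
$\xi=D_x\z$ on $\D(Q_T)$, the measure $\z D_xw$ has density $\z w_x$. By (i) and
\eqref{green},
$$
\int_{Q_T}(\z\,\chi\zeta'-u\,\chi'\zeta)=\int_0^T\chi\,\big(\beta\zeta(0)-u(t,L_-)\zeta(L)\big)\,dt .
$$
This extends to Lipschitz $\zeta$. Take $\zeta=(1-x/\delta)^+$ and
$\zeta=(1-(L-x)/\delta)^+$, and recall that $\z$ is bounded.
\end{proof}

Next we compare an entropy solution with a smooth solution. Their initial data need not
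be related.

\begin{proposition}\label{weakstrong}
Let $u$ be a bounded entropy solution, and let $v$ be one of the functions $u_n$ of
Theorem~\ref{approx}. Then, for all $t\in[0,T]$,
\begin{align}
\|(u(t)-v(t))^+\|_1&\le\|(u(0)-v(0))^+\|_1,\label{ws1}\\
\|(v(t)-u(t))^+\|_1&\le\|(v(0)-u(0))^+\|_1+(1-\theta_n)Mt .\label{ws2}
\end{align}
\end{proposition}

\begin{proof}
Put $\pbar=v_x/v$ and $\overline b=b(\pbar)$, so that $\zbar=v\overline b$. Let $\Phi$ be
smooth on $[0,\infty[$, with $0\le\Phi''\in\D(]0,\infty[)$. With the notation of
Section~\ref{sec:prel}, we claim that
\begin{equation}\label{relative}
\int_{Q_T}\big(v\Phi(r)\,\phi_t-W\phi_x\big)\ge0\qquad\hbox{for all } 0\le\phi\in\D(Q_T).
\end{equation}
If $\Phi$ is affine, then $\partial_t[v\Phi(r)]=W_x$, because $u_t=\z_x$ and $v_t=\zbar_x$.
So, to prove the claim, we may assume that $\Phi$ vanishes near $0$.

\smallskip\noindent{\it Step 1. Removing the derivatives of $u$.}
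Let $k,\eps>0$. In (iii) take $R=T_{k,k+\eps}-k$, and take $S\in\mathcal T^+$ equal to $1$
on $[0,\|u\|_\infty+1]$. Then $h_R(u,DS(u))=0$. Write $\Psi=\Psi_{R'}$, where
$R'=\1_{]k,k+\eps[}$. Since $|\overline b|\le1$, we have
$|D^s\Psi(u)|\ge\overline b\,D^s\Psi(u)$. Since $b$ is increasing,
$(\z-u\overline b)(u_x-u\pbar)\ge0$ on $[u>0]$. Hence, for a.e.\ $t$,
\begin{align*}
h_S(u,DR(u))&\ge R'(u)(\z-u\overline b)\,u_x\,dx+\overline b\,D\Psi(u)\\
&\ge R'(u)(\z-u\overline b)\,u\pbar\,dx+\overline b\,D\Psi(u).
\end{align*}
Inserting this in (iii) and integrating by parts, we get, for $0\le\eta\in\D(Q_T)$,
\begin{equation}\label{level}
\int_{Q_T}\Big(J_R(u)\,\eta_t-\z R(u)\,\eta_x+\Psi(u)\,(\overline b\eta)_x
-R'(u)(\z-u\overline b)\,u\pbar\,\eta\Big)\ge0 .
\end{equation}

\smallskip\noindent{\it Step 2. Integration over the levels.}
For each $k$, use \eqref{level} with
$$
\eta(t,x,k)=\frac{\phi(t,x)}{v(t,x)}\,\Phi''\Big(\frac k{v(t,x)}\Big).
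$$
This function is smooth, with compact support in $Q_T\times\,]0,\infty[$. Divide by $\eps$,
integrate in $k$, and let $\eps\to0$. The quotients $J_R(u)/\eps$, $R(u)/\eps$ and
$\Psi(u)/\eps$ converge boundedly to $(u-k)^+$, $\1_{[u>k]}$ and $k\1_{[u>k]}$. Also
$\eps^{-1}\int R'(u)\,\eta\,dk\to\eta(t,x,u)$ uniformly. We obtain
\begin{equation}\label{kinetic}
\int_{Q_T}\Big\{\int_0^u\big[(u-k)\eta_t-\z\,\eta_x+k(\overline b\eta)_x\big]\,dk
-(\z-u\overline b)\,u\pbar\,\eta(t,x,u)\Big\}\ge0 .
\end{equation}
For a constant $s\ge0$,
$$
\int_0^s(s-k)\eta\,dk=\phi v\,\Phi\Big(\frac sv\Big),\quad
\int_0^s\eta\,dk=\phi\,\Phi'\Big(\frac sv\Big),\quad
\int_0^sk\,\overline b\eta\,dk=\phi\,\zbar\,G\Big(\frac sv\Big).
$$
Differentiate these in $t$ or $x$ with $s$ fixed, and only then put $s=u(t,x)$. With
$\Phi,\Phi',\Phi''$ and $G$ evaluated at $r=u/v$, the four terms in \eqref{kinetic} are
\begin{align*}
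\int_0^u(u-k)\eta_t\,dk&=\phi_t\,v\Phi-\phi\,v_tG,\\
-\z\int_0^u\eta_x\,dk&=-\phi_x\,\z\Phi'+\phi\,r\Phi''\,\pbar\,\z,\\
\int_0^uk(\overline b\eta)_x\,dk&=\phi_x\,\zbar G+\phi\,\zbar_xG-\phi\,r\Phi''\,\pbar\,r\zbar,\\
-(\z-u\overline b)\,u\pbar\,\eta(t,x,u)&=-\phi\,r\Phi''\,\pbar\,(\z-r\zbar).
\end{align*}
The terms with $\Phi''$ cancel, and $v_t=\zbar_x$. The sum is $v\Phi\,\phi_t-W\phi_x$, which
proves \eqref{relative}.

\smallskip\noindent{\it Step 3. The boundary.}
Now let $\Phi\ge0=\Phi(1)$, not necessarily vanishing near $0$. By approximation,
\eqref{relative} holds for $\phi=\chi(t)\min(1,x/\delta,(L-x)/\delta)$ with
$0\le\chi\in\D(]0,T[)$. Let $\delta\to0$. For a.e.\ $t$, the bounded functions $\Phi'(r)$,
$G(r)$ and $\zbar$ have limits at both endpoints. Together with Lemma~\ref{traces}, this
gives
$$
\frac d{dt}\int_Iv\Phi(r)\,dx\le W_L-W_0\qquad\hbox{in }\D'(]0,T[).
$$
Here $W_0$ is $W$ computed at $0_+$ with $\z=\zbar=-\beta$, and $W_L$ is $W$ computed at
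$L_-$ with $\z=-u$ and $\zbar=-\theta_nv$. The function $G$ is non--decreasing, so
$G\ge-\Phi(0)$. By \eqref{W0} and \eqref{WL}, $W_L-W_0\le(1-\theta_n)M\Phi(0)$. Since
$u\in C([0,T];L^1(I))$,
$$
\int_Iv\Phi(r)\,dx\,\Big|_0^t\le(1-\theta_n)M\,\Phi(0)\,t .
$$
Mollifying $(r-1-\eps)^+$ and $(1-\eps-r)^+$ at a scale smaller than $\eps$ gives admissible
functions $\Phi$ that converge uniformly to $(r-1)^+$ and $(1-r)^+$. In the limit we get
\eqref{ws1} and \eqref{ws2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Uniqueness and comparison.}
Let $u$ be a bounded entropy solution with datum $u_0$. By Proposition~\ref{weakstrong},
$$
\|u(t)-u_n(t)\|_1\le\|u_0-u_{0,n}\|_1+(1-\theta_n)Mt\longrightarrow0 .
$$
So $u$ is the limit of $u_n$, and is unique. In the same way $\ubar$ is the limit of the
functions $\ubar_n$ built from $\ubar_0$. Taking $v=\ubar_n$ in \eqref{ws1} and letting
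$n\to\infty$ gives \eqref{contraction}.

\medskip\noindent{\it Existence.}
Let $u$ be the function of Proposition~\ref{limit}, put $\z=\a(u,u_x)$, and pass to the
subsequence in (b). By (a), $u$ has the regularity required in Definition~\ref{def}. By
(b), $u_t=D_x\z$ in $\D'(Q_T)$.

\smallskip\noindent{\it Step 1. Conditions {\rm(i)} and {\rm(ii)}.}
For $w\in L^1(0,T;BV(I))$ put $\langle\xi_n,w\rangle=\int_{Q_T}w\,\partial_tu_n$. By
\eqref{ibp} and \eqref{Pn},
\begin{equation}\label{greenn}
\int_{Q_T}\z_nD_xw+\langle\xi_n,w\rangle
=\int_0^T\big(\beta w(t,0_+)-\theta_nu_n(t,L)\,w(t,L_-)\big)\,dt .
\end{equation}
As $|\z_n|\le u_n\le M$, the sequence $\xi_n$ is bounded in $[L^1(0,T;BV(I))]^*$. Let $\xi$
be the weak$^*$ limit of a subnet $\xi_\alpha$. For $\psi$ as in (i),
$\langle\xi_n,\psi\rangle=-\int_{Q_T}u_n\Theta\to-\int_{Q_T}u\,\Theta$. This proves (i).

For $\varphi\in\D(Q_T)$, \eqref{greenn} applied to $\varphi w$ gives
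$$
\langle\z D_xw,\varphi\rangle=\lim_\alpha\int_{Q_T}\varphi\,\z_\alpha D_xw .
$$
Each measure $\z_\alpha D_xw$ is dominated by the finite measure $M|D_xw(t)|\,dt$. Hence
$\z D_xw$ is a measure with the same bound. Taking $\varphi\uparrow1$, the common bound
shows that $\int_{Q_T}\z_\alpha D_xw\to\int_{Q_T}\z D_xw$. By (c), the functions
$\theta_nu_n(\cdot,L)$, which are uniformly bounded, converge to $u(\cdot,L_-)$ weakly$^*$
in $L^\infty(]0,T[)$. So \eqref{greenn} yields \eqref{green} in the limit.

\smallskip\noindent{\it Step 2. The entropy inequality.}
Let $R,S\in\mathcal T^+$ and $0\le\eta\in\D(Q_T)$. Multiplying the equation in \eqref{Pn}
by $\eta R(u_n)S(u_n)$, we get
$$
\int_{Q_T}\eta\,(SR'+RS')(u_n)\,\z_n\partial_xu_n
=\int_{Q_T}\big(J_{RS}(u_n)\,\eta_t-\z_nR(u_n)S(u_n)\,\eta_x\big).
$$
By (b), the right side converges to the right side of (iii). On the left, by symmetry, it
is enough to treat $\sigma=SR'$. By \eqref{e} and \eqref{h},
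\begin{align*}
\sigma(u_n)\,\z_n\partial_xu_n&=|\partial_x\Psi_\sigma(u_n)|-\sigma(u_n)\,u_n^2\,e(p_n),\\
h_S(u,DR(u))&=|D_x\Psi_\sigma(u)|-\sigma(u)\,u^2e(u_x/u)\,dx ,
\end{align*}
where the last term is $0$ on $[u=0]$. The functions $\sigma(u_n)u_n^2e(p_n)$ are uniformly
bounded, and by (b) they converge a.e.\ to $\sigma(u)u^2e(u_x/u)$. The two jumps of $\sigma$
cause no trouble: on the corresponding level sets of $u$ we have $u_x=0$ a.e., so
$e(p_n)\to0$ there. Applying \eqref{lsc} and Fatou's lemma to the first terms, we conclude
that
$$
\int_0^T\!\!\int_I\eta\,h_S(u,DR(u))\,dt
\le\liminf_{n\to\infty}\int_{Q_T}\eta\,\sigma(u_n)\,\z_n\partial_xu_n .
$$
This proves (iii), so $u$ is a bounded entropy solution with $u(0)=u_0$.
\end{proof}

\end{document}
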